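\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak h}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathfrak F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Tr}{Tr}

\title{Strong solutions of the Belavkin equation\\ and a sharp threshold for the innovations problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the diffusive Belavkin equation with unbounded, time-dependent coefficients, mixed initial states and countably many channels, any subset of which is monitored. We prove pathwise uniqueness of regular solutions with no Lyapunov condition, no closability and no assumption on adjoints. A regular strong solution exists exactly when the Lindblad equation has a regular solution. It follows that Mora's system of stochastic interacting wave functions is strongly well posed. For an arbitrary initial state, we show that the filter is a function of the innovation process if the probability of emitting more than $n$ quanta is $o(1/n)$. A system of damped oscillators shows that $O(1/n)$ is not enough.

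\medskip\noindent\emph{Keywords}: Belavkin equation, stochastic Schr\"odinger equation, pathwise uniqueness, innovations problem, unbounded operators.
\end{abstract}

\section{Introduction}

This paper concerns the continuous monitoring of a quantum system whose state space is an infinite-dimensional separable complex Hilbert space $\h$. Inner products are linear in the second variable.

\subsection{Framework}

The system is coupled to channels $\ell\in\N$ by operators $L_\ell(t)$, and formally $G=-\mathrm iH-\frac12\sum_\ell L_\ell^*L_\ell$, where $H(t)$ is the Hamiltonian. The mean state obeys the Gorini--Kossakowski--Sudarshan--Lindblad (GKSL) equation
\begin{equation}\label{GKSL}
\frac{d\varrho_t}{dt}=\mathcal L_t\varrho_t,\qquad
\mathcal L_t\varrho=G(t)\varrho+\varrho\,G(t)^*+\sum_{\ell\in\N}L_\ell(t)\varrho L_\ell(t)^* .
\end{equation}
If the channels in a set $\cO\subset\N$ are monitored, the conditional state obeys the Belavkin equation \cite{BG,Bel}
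\begin{equation}\label{SME}
d\rho_t=\mathcal L_t\rho_t\,dt+\sum_{\ell\in\cO}\big(L_\ell\rho_t+\rho_tL_\ell^*-2m_\ell\rho_t\big)\,dW^\ell_t,
\qquad m_\ell(t)=\Re\Tr\big(L_\ell(t)\rho_t\big).
\end{equation}
The independent Brownian motions $W^\ell$ are the innovations, and the measurement records are $B^\ell_t=W^\ell_t+2\int_0^tm_\ell\,ds$. We put $m_\ell=0$ for $\ell\notin\cO$ and $|m|^2=\sum_\ell m_\ell^2$. A detector of efficiency $\varepsilon$ is included by splitting $L_\ell$ into a monitored channel $\sqrt\varepsilon L_\ell$ and an unmonitored one $\sqrt{1-\varepsilon}L_\ell$.

Given a process $m$, consider also
\begin{equation}\label{SSE}
d\psi_t=\hat G\psi_t\,dt+\sum_{\ell\in\N}\hat L_\ell\psi_t\,dW^\ell_t,\qquad
\hat L_\ell=L_\ell-m_\ell,\quad \hat G=G+\sum_\ell m_\ell L_\ell-\tfrac12|m|^2 .
\end{equation}
For $m=0$ this is the linear stochastic Schr\"odinger equation. If $\psi=(\psi^n)_{n\in\N}$ is a sequence of vectors and $m_\ell=\sum_n\Re\langle\psi^n,L_\ell\psi^n\rangle$ for all $\ell$, it is the system of stochastic interacting wave functions (SIWF) of Mora \cite{Mora}. With one component, the SIWF is the non-linear stochastic Schr\"odinger equation.

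For the latter equation, Gatarek and Gisin \cite{GG} proved pathwise uniqueness in two models with self-adjoint coupling. Weak existence and uniqueness in law under a Lyapunov condition are due to Mora and Rebolledo \cite{MR} and to Fagnola and Mora \cite{FM}. Mora \cite[Theorem 2.1]{Mora} extended these two properties to the SIWF. For $\cO=\N$ and closable coefficients he deduced that \eqref{SME} has a weak solution, and he left its uniqueness open.

Two later works are closest to ours. Kolokoltsov \cite{Kol} (see also \cite{Kol2}) obtained weak and strong well-posedness for mixed states. His setting has finitely many closed coupling operators with densely defined adjoints, and a Lyapunov operator with discrete spectrum. H\'erouard \cite{Her} proved strong well-posedness for pure states and autonomous coefficients in an energy space $V$. He assumes a Lyapunov condition and the bound $\sum_\ell\|L_\ell^*x\|^2\le K\|x\|_V^2$.

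Strong solvability of \eqref{SME} means that the record can be recovered from the innovation. In classical filtering this is the innovations problem. Allinger and Mitter \cite{AM} solved it for finite-energy signals independent of the noise, and \cite{HL} treats certain dependent signals. \"Ust\"unel \cite{Ust} gave an entropy criterion. Tsirelson's example \cite{Tsi} shows that the answer is negative in general.

\subsection{Contributions of the paper}

We work in a setting that contains those of \cite{Mora} and \cite{Her}.

In Section \ref{sec:uniq} we prove pathwise uniqueness for \eqref{SME}, with a stability estimate. The only structural assumption on the coefficients is formal conservation of probability. This answers the question left open in \cite{Mora}.

In Section \ref{sec:exist} we show that \eqref{SME} has a regular strong solution if and only if \eqref{GKSL} has a regular solution. As a consequence, weak existence and uniqueness in law in \cite[Theorem 2.1]{Mora} become strong existence and pathwise uniqueness, and the condition on adjoints in \cite{Her} can be dropped.

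Section \ref{sec:innov} treats all initial states. The innovations problem has a positive answer if the distribution of the number of emitted quanta has tail $o(1/n)$. It can have a negative answer if the tail is $O(1/n)$, even when the coefficients satisfy all the hypotheses of \cite{Mora}.

There are two main tools. Lemma \ref{lem:alg} shows that the terms usually estimated through $L_\ell^*$ combine into a square with a favourable sign. Lemma \ref{lem:lift} shows that every solution of \eqref{SME} is generated by a solution of \eqref{SSE}. Its proof is an operator analogue of the superposition principle for Fokker--Planck equations \cite{Fig,Tre}. The weighted Gronwall argument is standard and is also used in \cite{Her}. The logarithmic balance in Section \ref{pf:innov} is in the spirit of Crippa and De Lellis \cite{CDL}. The counterexample is a smooth variant of Tsirelson's construction, analysed through a negative moment of the two-point motion as in \cite{BS}.

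Section \ref{sec:main} states the results and Section \ref{sec:proofs} proves them. We write $K$ for constants, $K(\cdot)$ for non-decreasing functions, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. Filtrations satisfy the usual conditions.

\section{Main results}\label{sec:main}

\subsection{Pathwise uniqueness}\label{sec:uniq}

Fix a non-negative self-adjoint operator $C$ in $\h$. Put $S=(I+C^2)^{1/2}$, $V=\mathcal D(C)$ and $\|x\|_V=\|Sx\|$, and consider the triple $V\subset\h\subset V^*$.

\begin{hypothesis}\label{H1}
The operators $G(t):V\to V^*$ and $L_\ell(t):V\to\h$ are bounded and strongly measurable in $t$, and $\|G(t)\|\le K(t)$. For all $t\ge0$ and $x\in V$,
\begin{equation}\label{cons}
2\Re\langle x,G(t)x\rangle+\sum_{\ell\in\N}\|L_\ell(t)x\|^2=0 .
\end{equation}
\end{hypothesis}

In particular $\sum_\ell\|L_\ell(t)x\|^2\le2K(t)\|x\|_V^2$. For a density operator $\varrho$ let $c(\varrho)=\|S\sqrt\varrho\|_2\in[1,\infty]$. If $c(\varrho)<\infty$, then $\varrho$ extends to a trace-class operator $V^*\to V$. We take adjoints relative to the triple, so that $G^*:V\to V^*$ and $L_\ell^*:\h\to V^*$. All the products in \eqref{GKSL} and \eqref{SME} are then defined, with no closability assumption. They agree with those of \cite{Mora} in the situation considered there.

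\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{SME} is an adapted process $\rho$ of density operators, continuous in trace norm, such that:
\begin{itemize}
\item $\int_0^Tc(\rho_t)^2dt<\infty$ a.s.\ for every $T$;
\item the integral form of \eqref{SME} holds a.s.\ after applying $\langle v,\,\cdot\;w\rangle$, for all $v,w\in V$.
\end{itemize}
It is \emph{strong} if it is adapted to the filtration generated by $\rho_0$ and $W$. A solution of \eqref{GKSL} is a deterministic solution with $\cO=\emptyset$.
\end{definition}

Integrands are set to zero when $c(\rho_t)=\infty$. For a solution $\rho$ we write
\[
c_t=c(\rho_t),\qquad e_t=\sum_{\ell\in\cO}\Tr\big(L_\ell(t)\rho_tL_\ell(t)^*\big),
\qquad\text{so that}\qquad |m(t)|^2\le e_t\le2K(t)c_t^2 .
\]

\begin{theorem}\label{th:uniq}
Assume Hypothesis \ref{H1}. Let $\rho,\rho'$ be solutions of \eqref{SME} on the same filtered space, driven by the same $W$. Then for all $T,R,\delta>0$,
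\begin{equation}\label{stab}
\PP\Big(\sup_{t\le T}\|\rho_t-\rho'_t\|_1>\delta\Big)\le\frac{4\exp(4R)}{\delta^2}\,\E\|\rho_0-\rho_0'\|_1+\PP\Big(\int_0^T(e_t+e'_t)\,dt>R\Big).
\end{equation}
In particular, $\rho$ and $\rho'$ are indistinguishable if $\rho_0=\rho_0'$ a.s.
\end{theorem}
\begin{proof} See Section \ref{pf:uniq}. \end{proof}

\subsection{Existence of strong solutions}\label{sec:exist}

\begin{theorem}\label{th:exist}
Assume Hypothesis \ref{H1}. Fix $\cO\subset\N$ and a density operator $\varrho_0$. The following are equivalent.
\begin{itemize}
\item[(a)] Equation \eqref{GKSL} has a solution $\varrho$ starting from $\varrho_0$.
\item[(b)] On some filtered space, \eqref{SME} has a solution starting from $\varrho_0$ with $\E\int_0^Tc_t^2dt<\infty$ for all $T$.
\item[(c)] On every filtered space carrying $W$, \eqref{SME} has a strong solution with these properties.
\end{itemize}
In that case $\E\rho_t=\varrho_t$.
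\end{theorem}
\begin{proof} See Section \ref{pf:exist}. \end{proof}

Let $\mu$ be the Wiener measure for the coordinate processes $(B^\ell)_{\ell\in\N}$. The following hypothesis gives existence for all regular initial states.

\begin{hypothesis}\label{H2}
For each $x\in V$, the equation $d\phi_t=G\phi_t\,dt+\sum_\ell L_\ell\phi_t\,dB^\ell_t$, $\phi_0=x$, has an adapted solution under $\mu$, continuous in $\h$, with $\E_\mu\int_0^T\|\phi_t\|_V^2dt\le K(T)\|x\|_V^2$ for all $T$.
\end{hypothesis}

\begin{remark}\label{rem:hyp}
The standing assumptions of \cite{Mora} are Hypothesis \ref{H1}, the bound $\|G(t)x\|\le K(t)\|x\|_V$, and
\begin{equation}\label{lyap}
2\Re\langle C^2x,G(t)x\rangle+\sum_\ell\|CL_\ell(t)x\|^2\le\alpha(t)\|x\|_V^2
\end{equation}
on a core of $C^2$, with $\alpha$ non-negative and non-decreasing. Under these assumptions, \cite[Theorem 2.4]{FM} gives a solution with $\E\|C\phi_t\|^2\le\exp(t\alpha(t))(\|Cx\|^2+t\alpha(t)\|x\|^2)$. So Hypothesis \ref{H2} holds. It is also a conclusion of the theorem on the linear equation in \cite[Section 2]{Her}, where our $C$ is denoted by $C^{1/2}$. That theorem does not use the bound on adjoints.
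\end{remark}

Let $\cH=\ell^2(\h)$, $\cV=\ell^2(V)$ and $\cV^*=\ell^2(V^*)$. Operators act on sequences componentwise, and $\psi\psi^*=\sum_n|\psi^n\rangle\langle\psi^n|$. Solutions of \eqref{SSE} are always understood to be adapted, continuous in $\cH$, and to have paths in $L^2_{\rm loc}(\cV)$. Solutions of the SIWF also satisfy $\|\psi_t\|=1$.

\begin{corollary}\label{cor:SIWF}
Assume Hypotheses \ref{H1} and \ref{H2}, and fix a filtered space carrying $W$.
\begin{itemize}
\item[(i)] For every $\F_0$-measurable density operator $\rho_0$ with $c(\rho_0)<\infty$ a.s., equation \eqref{SME} has exactly one solution, and it is strong.
\item[(ii)] Let $\cO=\N$. For every $\F_0$-measurable $\psi_0\in\cV$ with $\|\psi_0\|=1$, the SIWF has exactly one solution. It is adapted to the filtration generated by $\psi_0$ and $W$, and $\psi_t\psi_t^*$ is the solution of \eqref{SME} starting from $\psi_0\psi_0^*$.
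\end{itemize}
\end{corollary}
\begin{proof} See Section \ref{pf:exist}. \end{proof}

No moment of $c(\rho_0)$ is needed. By (ii), two decompositions of the same initial state give the same trajectory of density operators. In \cite[Theorem 2.5]{Mora} this was shown in law.

\subsection{Arbitrary initial states}\label{sec:innov}

We begin with a result on Wiener space. Fix $T>0$ and write $\mu=\mu_\cO\otimes\mu'$, separating the monitored coordinates $B=(B^\ell)_{\ell\in\cO}$ from the others. Let $\mathfrak k$ be a separable Hilbert space. Let $\Psi\in L^2(\mu_\cO;\mathfrak k)$ be a unit vector that depends on $B|_{[0,T]}$, and put
\[
\PP=\|\Psi\|_{\mathfrak k}^2\cdot\mu_\cO,\qquad Z_t=\E_{\mu_\cO}\big[\|\Psi\|_{\mathfrak k}^2\mid\F^B_t\big].
\]
By martingale representation and Girsanov's theorem (see \cite{Fol}), there is a progressive $\ell^2(\cO)$-valued functional $u$ such that, $\PP$-a.s., $Z>0$, $\int_0^T|u|^2dt<\infty$ and $dZ=Z\,u\cdot dB$. The \emph{innovation} $W=B-\int_0^\cdot u\,dt$ is an $(\F_t^B)$-Brownian motion under $\PP$. Let $J_k$ be the projection onto the $k$-th Wiener chaos of $B$, and set
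\[
p_k=\|J_k\Psi\|^2,\qquad \nu(n)=\sum_{k>n}p_k .
\]

\begin{theorem}\label{th:innov}
If $n\,\nu(n)\to0$, then $B$ and $W$ generate the same $\PP$-completed filtration on $[0,T]$.
\end{theorem}
\begin{proof} See Section \ref{pf:innov}. \end{proof}

\begin{remark}
The condition holds if $\sum_kkp_k<\infty$, that is, if $\Psi$ lies in the Malliavin space $\mathbb D^{1,2}$. So it holds for every law of finite Fisher information relative to Wiener measure. For a signal $h$ independent of the noise, take $\Psi=\exp(\frac12\int h\,dB-\frac14\int h^2dt)$, with values in $L^2$ of the law of $h$. Then $\sum_kkp_k=\frac14\E\int h^2dt$, and we recover the theorem of \cite{AM}.
\end{remark}

Now assume Hypotheses \ref{H1} and \ref{H2}. By Lemma \ref{lem:mart} below, $x\mapsto\phi_t$ extends to a linear isometry $\Phi_t:\h\to L^2(\mu;\h)$, as in \cite{Mora}. For \emph{any} density operator $\varrho_0=\psi_0\psi_0^*$ put
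\begin{equation}\label{filter}
\phi_t=\Phi_t\psi_0,\qquad \eta_t=\int\phi_t\phi_t^*\,d\mu',\qquad Z_t=\Tr\eta_t,\qquad \rho_t=\eta_t/Z_t .
\end{equation}
The map $\varrho_0\mapsto\eta_t$ is linear, positive and preserves the mean trace, so it is continuous from the trace class to $L^1$. If $c(\varrho_0)<\infty$, then under $\PP=Z_T\cdot\mu_\cO$ the process $\rho$ is the solution of Corollary \ref{cor:SIWF} (see Section \ref{pf:exist}). Thus \eqref{filter} is the continuous extension of the measurement model to all states. By approximation, $Z$ is a martingale for every $\varrho_0$.

Take $\Psi=\phi_T$ and $\mathfrak k=L^2(\mu';\cH)$. Under the Wiener--It\^o isomorphism with Fock space, $p_k$ is the probability that $k$ quanta are emitted into the monitored channels during $[0,T]$. It does not depend on the choice of $\psi_0$. Since $\rho$ is adapted to $B$, Theorem \ref{th:innov} gives the following.

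\begin{corollary}\label{cor:all}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $\varrho_0$ be any density operator. If $\nu(n)=o(1/n)$, then the record $B$ and the filter \eqref{filter} are adapted to the innovation on $[0,T]$.
\end{corollary}

This rate cannot be improved.

\begin{theorem}\label{th:sharp}
There are closed operators $G(t)$ and $L(t)$, describing one monitored channel and satisfying the assumptions of \cite{Mora} listed in Remark \ref{rem:hyp}, and a pure initial state, with the following properties on $[0,1]$. The tail satisfies $\nu(n)=O(1/n)$, and neither $B$ nor $\rho$ is a measurable function of $W$.
\end{theorem}
\begin{proof} See Section \ref{pf:sharp}. \end{proof}

\subsection{Examples}

By Remark \ref{rem:hyp}, Corollary \ref{cor:SIWF} applies to the position measurement and to the Rabi model of \cite[Section 2.5]{Mora}, now with any detector efficiency. The next model is not covered by the results of \cite{Her,Kol} on the non-linear equations, nor by the existence theorem for \eqref{SME} in \cite{Mora}.

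\begin{example}
Let $\h=L^2(0,\infty)$, and let $C^2$ be the Neumann Laplacian, so that $V=H^1(0,\infty)$. Fix a unit vector $w\in V$ and put $Gf=f'$ and $Lf=f(0)w$. A particle moves to the left and is reinjected in the state $w$ when it reaches the origin. The operator $L$ is not closable.

Identity \eqref{cons} reads $2\Re\langle f,f'\rangle=-|f(0)|^2$. If $f\in\mathcal D(C^2)$, then $2\Re\langle C^2f,Gf\rangle=|f'(0)|^2=0$ and $\|CLf\|^2\le\|w'\|^2\|f\|_V^2$. So \eqref{lyap} holds and Corollary \ref{cor:SIWF} applies.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

The following inequality replaces all assumptions on adjoints.

\begin{lemma}\label{lem:alg}
In a real Hilbert space, let $\psi,\chi$ be unit vectors, and let $e=\sum_\ell\|\lambda_\ell\|^2$ and $e'=\sum_\ell\|\lambda'_\ell\|^2$ be finite. Put $k=(\psi,\chi)$, $\Delta_\ell=(\psi,\lambda_\ell)-(\chi,\lambda'_\ell)$ and
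\[
Q=\sum_\ell\Big(k\Delta_\ell^2-2\Delta_\ell\big[(\lambda_\ell,\chi)-(\psi,\lambda'_\ell)\big]\Big).
\]
Then $Q\le4(e+e')\|\psi-\chi\|^2-\frac12|\Delta|^2$.
\end{lemma}
\begin{proof}
Let $A_\ell=(\psi-\chi,\lambda_\ell+\lambda'_\ell)$. The bracket equals $\Delta_\ell-A_\ell$. Since $k\le1$,
\[
Q=\sum_\ell\big(2\Delta_\ell A_\ell-(2-k)\Delta_\ell^2\big)\le\sum_\ell\big(2A_\ell^2-\tfrac12\Delta_\ell^2\big).
\]
Finally, $\sum_\ell A_\ell^2\le2(e+e')\|\psi-\chi\|^2$.
\end{proof}

We need a routine variant of the It\^o formula of \cite{KR}.

\begin{lemma}\label{lem:ito}
Let $x_0\in\cH$ be $\F_0$-measurable. Let $y,f,f',b$ be progressive, with paths in $L^2_{\rm loc}(\cV)$, $L^2_{\rm loc}(\cV^*)$, $L^1_{\rm loc}(\cH)$ and $L^2_{\rm loc}(\ell^2(\cH))$ respectively. Suppose that $x_t=x_0+\int_0^t(f+f')ds+\sum_\ell\int_0^tb_\ell\,dW^\ell$ equals $y_t$ for a.e.\ $(t,\omega)$. Then $x$ is continuous in $\cH$ and
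\[
d\|x\|^2=\Big(2\Re\langle x,f+f'\rangle+\sum_\ell\|b_\ell\|^2\Big)dt+2\sum_\ell\Re\langle x,b_\ell\rangle\,dW^\ell .
\]
\end{lemma}
\begin{proof}
By localization, assume that $\|x_0\|$ and the four path norms on $[0,T]$ are bounded. For $\Pi=1_{(n,n']}(S)$, the process $\Pi x$ is an It\^o process in $\cH$. The usual It\^o formula and the Burkholder--Davis--Gundy (BDG) and Young inequalities give
\[
\E\sup_{t\le T}\|\Pi x_t\|^2\le K\,\E\Big[\|\Pi x_0\|^2+\int_0^T\!\Big(\|\Pi y\|_\cV\|\Pi f\|_{\cV^*}+\sum_\ell\|\Pi b_\ell\|^2\Big)ds+\Big(\int_0^T\!\|\Pi f'\|ds\Big)^2\Big].
\]
This tends to zero as $n,n'\to\infty$. Hence $1_{[0,n]}(S)x\to x$ uniformly in $\cH$, in mean square, and the It\^o formula passes to the limit.
\end{proof}

\begin{lemma}\label{lem:mart}
Let $m$ be progressive with $|m|\in L^2_{\rm loc}$ a.s., and let $\psi$ solve \eqref{SSE}. Then $\|\psi\|^2$ is a local martingale, so $\psi$ is determined by $\psi_0$, $m$ and $W$. If $\tau$ is a bounded stopping time and
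\[
\E\|\psi_0\|^2+\E\int_0^\tau\sum_\ell\|\hat L_\ell\psi\|^2dt<\infty,
\]
then $\E\sup_{t\le\tau}\|\psi_t\|^2<\infty$, and $\|\psi_{t\wedge\tau}\|^2$ is a martingale.
\end{lemma}
\begin{proof}
Identity \eqref{cons} also holds for $\hat G$ and $\hat L_\ell$. Lemma \ref{lem:ito}, with $f=G\psi$ and $f'=(\hat G-G)\psi$, gives $d\|\psi\|^2=2\sum_\ell\Re\langle\psi,\hat L_\ell\psi\rangle dW^\ell$. Uniqueness follows by applying this to a difference of solutions. The quadratic variation up to $\tau$ is at most $4\sup_{t\le\tau}\|\psi_t\|^2\int_0^\tau\sum_\ell\|\hat L_\ell\psi\|^2dt$. The remaining assertions follow from the BDG and Young inequalities, after localization.
\end{proof}

We also use the Yamada--Watanabe coupling \cite{Kur,YW}. Let $Y$ be a continuous adapted process with values in a Polish space, $W$ a Brownian motion for the same filtration, and $\zeta$ an $\F_0$-measurable variable. Take two copies $Y,Y'$ that are conditionally independent given $(\zeta,W)$. Then $W$ is a Brownian motion for the joint filtration. If $Y=Y'$ a.s., then each $Y_t$ is a measurable function of $\zeta$ and $W|_{[0,t]}$.

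\subsection{Wave functions associated with a solution}

Let $\rho$ solve \eqref{SME} on $\Omega$. We adjoin independent Brownian motions $W^\ell$, $\ell\notin\cO$, on their canonical space $\Omega'$, and write $\E'$ for integration over $\Omega'$. If $\cO=\N$, then $\Omega'$ is a point. Under the usual integrability conditions, $\E'$ commutes with stochastic integrals for $\ell\in\cO$ and annihilates those for $\ell\notin\cO$.

\begin{lemma}\label{lem:lift}
Assume Hypothesis \ref{H1}. Let $\psi_0\in\cH$ be $\F_0$-measurable on $\Omega$, with $\psi_0\psi_0^*=\rho_0$. Then \eqref{SSE}, with the process $m$ determined by $\rho$, has a solution on $\Omega\times\Omega'$ starting from $\psi_0$. Almost surely,
\[
\E'\psi_t\psi_t^*=\rho_t\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $\tau_R=R\wedge\inf\{t:\int_0^tc_s^2ds\ge R\}$. These are stopping times on $\Omega$, and they increase to infinity. Since $|m|^2\le2K(t)c_t^2$, we have, with a larger $K(t)$,
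\begin{equation}\label{bounds}
\sum_\ell\|\hat L_\ell y\|^2\le K(t)\big(\|y\|_\cV^2+c_t^2\|y\|^2\big),\qquad
\|(\hat G-G)y\|\le K(t)\big(c_t\|y\|_\cV+c_t^2\|y\|\big).
\end{equation}
Expanding the products shows that \eqref{SME} can be written as
\begin{equation}\label{hatSME}
d\rho=\Big(\hat G\rho+\rho\hat G^*+\sum_{\ell\in\N}\hat L_\ell\rho\hat L_\ell^*\Big)dt+\sum_{\ell\in\cO}(\hat L_\ell\rho+\rho\hat L_\ell^*)\,dW^\ell .
\end{equation}

\emph{Step 1: a matrix equation.} Choose an orthonormal basis $(v_i)$ of $\h$ whose span is a dense subspace of $V$. Fix $j$, and let $P$ be the orthogonal projection onto the span of $v_1,\dots,v_j$. It extends to a bounded map $V^*\to V$. On the range of $P$ define
\[
X=P\rho P+j^{-1}I,\qquad \Theta=\rho PX^{-1},\qquad g=P\hat G\Theta,\qquad l_\ell=P\hat L_\ell\Theta .
\]
With $A=P\sqrt\rho$ we have $A^*(AA^*+j^{-1})^{-1}A\le I$. Therefore
\begin{equation}\label{theta}
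\Theta X\Theta^*=\rho PX^{-1}P\rho\le\rho .
\end{equation}
In particular $\Theta\Theta^*\le j\rho$, so \eqref{bounds} gives $\|g\|+\sum_\ell\|l_\ell\|^2\le K_j(t)c_t^2$. Moreover $gX=P\hat G\rho P$ and $l_\ell X=P\hat L_\ell\rho P$. Hence \eqref{hatSME} yields
\begin{equation}\label{matrix}
dX=\Big(gX+Xg^*+\sum_{\ell\in\N}l_\ell Xl_\ell^*+D\Big)dt+\sum_{\ell\in\cO}(l_\ell X+Xl_\ell^*)\,dW^\ell,
\end{equation}
where
\[
D=\sum_\ell P\hat L_\ell(\rho-\Theta X\Theta^*)\hat L_\ell^*P\ge0,\qquad \|D\|\le K(t)c_t^2 .
\]

\emph{Step 2: comparison.} Let $U$ be the fundamental matrix of $dU=gU\,dt+\sum_{\ell\in\N}l_\ell U\,dW^\ell$. It is invertible. Put
\[
\tilde X_t=U_t\Big(X_0+\int_0^tU_s^{-1}D_s(U_s^{-1})^*ds\Big)U_t^* .
\]
By It\^o's formula, $\tilde X$ solves \eqref{matrix} with the last sum taken over all $\ell\in\N$. Up to $\tau_R$, the time integrals of $\|g\|$, $\sum_\ell\|l_\ell\|^2$ and $\|D\|$ are bounded, so $U$ and $\tilde X$ have moments of all orders there. Hence $\E'\tilde X$ solves \eqref{matrix}. By uniqueness for this linear matrix equation, $\E'\tilde X=X$.

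Define $z^j=UP\psi_0$ and $y^j=\Theta z^j$. Since $z^j(z^j)^*\le\tilde X$, we obtain from \eqref{theta} that
\begin{equation}\label{dom}
\E'z^j(z^j)^*\le X,\qquad \E'y^j(y^j)^*\le\rho .
\end{equation}
For a $\cV$-valued process $y$, define the $\cV^*$-valued process
\[
\mathcal I(y)_t=\psi_0+\int_0^t\hat Gy\,ds+\sum_{\ell\in\N}\int_0^t\hat L_\ell y\,dW^\ell .
\]
Then $z^j=P\,\mathcal I(y^j)$ and $z^j-Py^j=j^{-1}X^{-1}z^j$. For $i\le j$, \eqref{dom} gives
\begin{equation}\label{defect}
\E'\big\|\langle v_i,\mathcal I(y^j)_t-y^j_t\rangle\big\|_{\ell^2}^2\le j^{-2}\langle v_i,X^{-1}v_i\rangle\le j^{-1},
\end{equation}
where the pairing with $v_i$ is taken componentwise.

\emph{Step 3: passage to the limit.} Let $\mathbb H$ be the Hilbert space of progressive processes on $\Omega\times\Omega'$ with squared norm
\[
\E\int_0^\infty\exp\Big(-\int_0^tc_s^2ds\Big)\big(\|y_t\|_\cV^2+c_t^2\|y_t\|^2\big)dt .
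\]
The processes with $\E'yy^*\le\rho$ a.e.\ form a closed convex subset of $\mathbb H$. It is bounded, because its elements satisfy $\E'\|y\|^2\le1$ and $\E'\|y\|_\cV^2\le c_t^2$. So a subsequence of $(y^j)$ converges weakly to some $y$ in this set.

By \eqref{bounds}, $y\mapsto\mathcal I(y)-y$ is a continuous affine map from $\mathbb H$ to $L^1(\{t\le\tau_R\};\cV^*)$. It is therefore weakly continuous, and \eqref{defect} gives $\mathcal I(y)=y$ a.e. By Lemma \ref{lem:ito}, $\psi=\mathcal I(y)$ is a solution of \eqref{SSE}.

\emph{Step 4: equality.} By \eqref{bounds}, Lemma \ref{lem:mart} applies with $\tau=\tau_R$. Thus $\E'\sup_{t\le\tau_R}\|\psi_t\|^2<\infty$ a.s., and $\E'\psi_t\psi_t^*$ is continuous in trace norm. It follows that $\rho_t-\E'\psi_t\psi_t^*\ge0$ for all $t$. At time $t\wedge\tau_R$ the trace of this operator has expectation $1-\E\|\psi_{t\wedge\tau_R}\|^2=0$. So the operator vanishes, and we let $R\to\infty$.
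\end{proof}

\subsection{Proof of Theorem \ref{th:uniq}}\label{pf:uniq}

Apply Lemma \ref{lem:lift} to $\rho$ and to $\rho'$, with the same $\Omega'$ and with initial data $(\sqrt{\rho_0}\,v_n)_n$ and $(\sqrt{\rho_0'}\,v_n)_n$. Call the resulting processes $\psi$ and $\chi$, and put $d_t=\E'\|\psi_t-\chi_t\|^2$. The Powers--St\o rmer inequality \cite{PS} and the Cauchy--Schwarz inequality give
\begin{equation}\label{PS}
d_0=\big\|\sqrt{\rho_0}-\sqrt{\rho_0'}\big\|_2^2\le\|\rho_0-\rho_0'\|_1,\qquad \|\rho_t-\rho'_t\|_1^2\le4d_t .
\end{equation}

Let $\Delta=m-m'$. Apply Lemma \ref{lem:ito} to $\psi-\chi$. The terms that do not contain $m$ or $m'$ cancel by \eqref{cons}, and the drift of $\|\psi-\chi\|^2$ is
\begin{equation}\label{drift}
\sum_{\ell\in\cO}\Big(\Delta_\ell^2\,\Re\langle\psi,\chi\rangle-2\Delta_\ell\,\Re\big[\langle L_\ell\psi,\chi\rangle-\langle\psi,L_\ell\chi\rangle\big]\Big).
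\end{equation}
For a.e.\ $(t,\omega)$, the vectors $\psi_t$ and $\chi_t$ have norm one in $L^2(\Omega';\cH)$, which we regard as a real Hilbert space. Moreover
\[
m_\ell=\E'\Re\langle\psi,L_\ell\psi\rangle\quad(\ell\in\cO),\qquad e_t=\sum_{\ell\in\cO}\E'\|L_\ell\psi\|^2,
\]
and likewise for $\chi$. So $\E'$ of \eqref{drift} is the quantity $Q$ of Lemma \ref{lem:alg}, with $\lambda_\ell=L_\ell\psi$ and $\lambda'_\ell=L_\ell\chi$. It is at most $4(e_t+e'_t)d_t$.

Put $\Gamma_t=\exp(-4\int_0^t(e+e')ds)$. Let $\sigma\le T$ be a stopping time on $\Omega$ with $\int_0^\sigma(c_t^2+c_t'^2)dt\le j$. Up to $\sigma$ the drift \eqref{drift} is integrable. The martingale part of $\|\psi-\chi\|^2$ is a true martingale there, by Lemma \ref{lem:mart} and the BDG inequality. Hence $\E[\Gamma_\sigma d_\sigma]\le\E d_0$, and \eqref{PS} gives
\[
\E\big[\Gamma_\sigma\|\rho_\sigma-\rho'_\sigma\|_1^2\big]\le4\,\E\|\rho_0-\rho_0'\|_1 .
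\]
Take for $\sigma$ the minimum of $T$, the first time that $\int_0^t(c^2+c'^2)ds\ge j$, and the first time that $\|\rho_t-\rho_t'\|_1\ge\delta$. Markov's inequality and the limit $j\to\infty$ give \eqref{stab}. If $\rho_0=\rho_0'$, let $R\to\infty$. \qed

\subsection{Proofs of Theorem \ref{th:exist} and Corollary \ref{cor:SIWF}}\label{pf:exist}

\begin{proof}[Proof of Theorem \ref{th:exist}]
Clearly (c) implies (b). Under (b), the stochastic integrals in the tested form of \eqref{SME} are square-integrable martingales. So $\E\rho_t$ solves \eqref{GKSL}, which gives (a). The identity $\E\rho_t=\varrho_t$ follows from Theorem \ref{th:uniq} with $\cO=\emptyset$.

Assume (a). Lemma \ref{lem:lift} with $\cO=\emptyset$ gives a $\cH$-valued solution $\phi$ of the linear equation under $\mu$, with $\E_\mu\phi_t\phi_t^*=\varrho_t$. In particular $\E_\mu\int_0^T\|\phi_t\|_\cV^2dt<\infty$.

We now make the usual change of measure \cite{BG,MR}. Define $\eta$ and $Z$ from $\phi$ as in \eqref{filter}. By Lemma \ref{lem:mart}, $\eta$ is continuous in trace norm and $Z$ is a martingale. It\^o's formula and integration against $\mu'$ give
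\[
d\eta=\mathcal L_t\eta\,dt+\sum_{\ell\in\cO}(L_\ell\eta+\eta L_\ell^*)\,dB^\ell,\qquad dZ=2\sum_{\ell\in\cO}\Re\Tr(L_\ell\eta)\,dB^\ell,
\]
the first equation being tested on $V$. Under $\PP=Z_T\cdot\mu_\cO$ we have $Z>0$ on $[0,T]$, and $\rho=\eta/Z$ satisfies
\[
\E_\PP\int_0^Tc_t^2dt=\E_\mu\int_0^T\|\phi_t\|_\cV^2dt<\infty .
\]
By Girsanov's theorem, $W=B-2\int m\,dt$ is a $\PP$-Brownian motion. It\^o's formula for the quotient $\eta/Z$ gives \eqref{SME} on $[0,T]$.

The integrands in \eqref{SME} are Borel functions of $(t,\rho_t)$. So being a solution depends only on the joint law of $(\rho,W)$, provided that $W$ is a Brownian motion for the filtration. Both copies in the Yamada--Watanabe coupling are therefore solutions, and they coincide by Theorem \ref{th:uniq}. Hence $\rho$ is an adapted functional of $W$. This functional defines a solution on any space carrying $W$. The solutions for different $T$ are consistent by Theorem \ref{th:uniq}, which proves (c).
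\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SIWF}]
(i) By Lemma \ref{lem:mart}, the solution in Hypothesis \ref{H2} is unique and linear in $x$, and it depends continuously on $x\in V$. On the product of the law of $\rho_0$ with $\mu$, the process $\phi_t=(\Phi_t\sqrt{\rho_0}\,v_n)_n$ therefore solves the linear equation, and
\[
\E\Big[\int_0^T\|\phi_t\|_\cV^2dt\Bigm|\rho_0\Big]\le K(T)c(\rho_0)^2<\infty .
\]
The change of measure above can be carried out conditionally on $\rho_0$, and it preserves the law of $\rho_0$. The coupling with $\zeta=\rho_0$ then gives a strong solution. It is unique by Theorem \ref{th:uniq}.

(ii) Let $\rho$ be the solution from (i) with $\rho_0=\psi_0\psi_0^*$. Apply Lemma \ref{lem:lift} in the filtration generated by $\psi_0$ and $W$. Since $\psi\psi^*=\rho$, we have $m_\ell=\Re\langle\psi,L_\ell\psi\rangle$, so $\psi$ solves the SIWF.

If $\chi$ is another solution, It\^o's formula shows that $\chi\chi^*$ solves \eqref{SME}. Hence $\chi\chi^*=\rho$. So $\psi$ and $\chi$ solve \eqref{SSE} with the same $m$, and they coincide by Lemma \ref{lem:mart}.
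\end{proof}

\subsection{Proof of Theorem \ref{th:innov}}\label{pf:innov}

We regard $\mathfrak k$ as a real Hilbert space and write $\mu$ for $\mu_\cO$. Let $(B,B',W)$ be the Yamada--Watanabe coupling. Both $B$ and $B'$ have law $\PP$, and
\[
dB=dW+u\,dt,\qquad dB'=dW+u'dt,
\]
where $u=u(B)$ and $u'=u(B')$. It suffices to prove that $u=u'$ a.e.

\emph{Step 1: approximation.} Let $F$ be a $\mathfrak k$-valued polynomial in the increments of finitely many coordinates along a partition of $[0,T]$. Suppose that $\|F-\Psi\|\le\epsilon<\frac12$. With $D$ the Malliavin derivative, put
\[
\mathcal E=\E_\mu\int_0^T\sum_\ell\|D_t^\ell F\|^2dt=\sum_kk\|J_kF\|^2 .
\]
Let $w\oplus_t\beta$ be the path that follows $w$ up to time $t$ and then uses the increments of $\beta$. Define elements of $L^2(\mu(d\beta);\mathfrak k)$ by
\[
F_t(w)=F(w\oplus_t\beta),\qquad \Lambda_t^\ell(w)=(D_t^\ell F)(w\oplus_t\beta).
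\]

On an interval $[s,s']$ of the partition, $(F_t(B),F_t(B'))$ has the form $H(t,B_t-B_s,B'_t-B'_s)$. Here $H$ is a polynomial whose coefficients are known at time $s$. The same increment $\beta_{s'}-\beta_t$ is added to both arguments and then averaged. Hence $\partial_tH+\frac12\sum_\ell(\partial_{x_\ell}+\partial_{x'_\ell})^2H=0$. Since $B$ and $B'$ have the same martingale part, It\^o's formula gives
\begin{equation}\label{inner}
d\big(F_t(B),F_t(B')\big)=\big(\Lambda_t(B),F_t(B')\big)\cdot dB+\big(F_t(B),\Lambda_t(B')\big)\cdot dB' .
\end{equation}
Put $z_t=\|F_t(B)\|^2$. As a functional of $B$, it equals $\E_\mu[\|F\|^2\mid\F_t^B]$. While $z>0$, set
\[
\psi=\frac{F_t(B)}{\sqrt z},\qquad \lambda_\ell=\frac{\Lambda^\ell_t(B)}{\sqrt z},\qquad m_\ell=(\psi,\lambda_\ell),\qquad e=\sum_\ell\|\lambda_\ell\|^2,\qquad r=\tfrac12u-m .
\]
Define $z',\chi,\lambda',m',e',r'$ in the same way from $B'$. Formula \eqref{inner} with $B'=B$ gives $dz=2z\,m\cdot dB$.

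\emph{Step 2: the error in the drift.} Let $q=\sqrt{z/Z}$ and $\tau=T\wedge\inf\{t:|q_t-1|\ge\frac12\}$. By the triangle inequality for conditional $L^2$ norms,
\[
\E_\PP(q_\tau-1)^2\le\E_\mu\big(\sqrt{z_\tau}-\sqrt{Z_\tau}\big)^2\le\epsilon^2 .
\]
Up to $\tau$ we have $dq=-q\,r\cdot dW-\frac12q|r|^2dt$. So $(q-1)^2$ has drift $q|r|^2\ge\frac12|r|^2$. Also $Z\le4z$ before $\tau$. These facts give
\begin{equation}\label{three}
\PP(\tau<T)\le4\epsilon^2,\qquad \E_\PP\int_0^\tau|r|^2dt\le2\epsilon^2,\qquad \E_\PP\int_0^\tau e\,dt\le4\mathcal E .
\end{equation}
The same bounds hold for $B'$ and its stopping time $\tau'$. Put $\sigma=\tau\wedge\tau'$.

\emph{Step 3: comparison of the two copies.} Let $k=(\psi,\chi)$, $a_\ell=(\lambda_\ell,\chi)$, $a'_\ell=(\psi,\lambda'_\ell)$ and $\Delta=m-m'$. Up to $\sigma$, \eqref{inner} and It\^o's formula give
\begin{align*}
dk={}&(a-km)\cdot dB+(a'-km')\cdot dB'\\
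&+\Big[k\big(\tfrac32|m|^2+\tfrac32|m'|^2+m\cdot m'\big)-(a+a')\cdot(m+m')\Big]dt .
\end{align*}
Substitute $dB=dW+2(m+r)dt$ and $dB'=dW+2(m'+r')dt$. The drift of $d_t=\|\psi-\chi\|^2=2-2k$ becomes
\[
Q-4r\cdot(a-km)-4r'\cdot(a'-km'),
\]
with $Q$ as in Lemma \ref{lem:alg}. Since $a_\ell-km_\ell=(\lambda_\ell,\chi-k\psi)$ and $\|\chi-k\psi\|^2=1-k^2\le d_t$, we have $|a-km|^2\le e\,d_t$. Likewise $|a'-km'|^2\le e'd_t$. By Lemma \ref{lem:alg}, the drift is at most
\[
6(e+e')d_t-\tfrac12|\Delta|^2+2|r|^2+2|r'|^2 .
\]

Let $\Gamma_t=\exp(-6\int_0^t(e+e')ds)$. As $d_0=0$ and $d_t\ge0$, localization and \eqref{three} give $\E\int_0^\sigma\Gamma|\Delta|^2dt\le16\epsilon^2$. Since $u-u'=2(\Delta+r-r')$, it follows that
\[
\E\int_0^\sigma\Gamma\,|u-u'|^2dt\le240\,\epsilon^2 .
\]
By \eqref{three}, the event $\{\Gamma_\sigma<\epsilon\}$ has probability at most $48\mathcal E/\log(1/\epsilon)$. Therefore
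\begin{equation}\label{logest}
\PP\Big(\int_0^T|u-u'|^2dt>\sqrt\epsilon\Big)\le8\epsilon^2+\frac{48\,\mathcal E}{\log(1/\epsilon)}+240\sqrt\epsilon .
\end{equation}

\emph{Step 4: choice of $F$.} Polynomials of the above type are dense in $\mathbb D^{1,2}$. Choose $F$ within $1/n$ of $\sum_{k\le n}J_k\Psi$ in that space. Since $\nu(n)=o(1/n)$, we may take $\epsilon=n^{-1/2}$ for large $n$. Moreover
\[
\mathcal E\le2+2\sum_{k\le n}kp_k\le2+2\sum_{j<n}\nu(j)=o(\log n).
\]
So the right side of \eqref{logest} tends to zero, and $u=u'$ a.e. \qed

\subsection{Proof of Theorem \ref{th:sharp}}\label{pf:sharp}

\subsubsection{The system}

Let $\gamma$ be the standard Gaussian product measure on $\mathbb R^\N$, and let $\h=L^2(\gamma)$. The annihilation and number operators of the $n$-th oscillator are $\partial_n$ and $N_n=\partial_n^*\partial_n=-\partial_n^2+x_n\partial_n$. Put
\[
t_n=2^{1-n},\qquad I_n=(t_{n+1},t_n],\qquad \kappa_n=n^22^{n+1},\qquad C=\sum_n\kappa_nN_n .
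\]
For $t\in I_n$ let $L(t)=\sqrt{\kappa_n}\,\partial_n$ and $G(t)=-\frac12\kappa_nN_n$. For $t\notin(0,1]$ let both be zero.

These operators are closed, $\|G(t)f\|\le\|Cf\|$, and \eqref{cons} holds. Polynomials form a core of $C^2$. The left side of \eqref{lyap} is diagonal in the Hermite basis. On a basis vector with $N_n=k$ and $C=\lambda$ it equals $\kappa_nk\big((\lambda-\kappa_n)^2-\lambda^2\big)\le0$. So \eqref{lyap} holds with $\alpha=0$.

Define
\[
r_n(t)=\exp\big(-\tfrac12\kappa_n|I_n\cap[0,t]|\big),\qquad g_n=\sqrt{\kappa_n}\,r_n(\cdot)1_{I_n},\qquad X_n(t)=r_n(t)x_n+\int_0^tg_n\,dB .
\]
Since $r_n(t)^2+\int_0^tg_n^2ds=1$, the variables $X_n(t)$, $n\in\N$, are independent and standard normal under $\mu\otimes\gamma$. For a polynomial $f$, It\^o's formula shows that $f(X(t))$ solves the linear equation. By isometry,
\[
(\Phi_tf)(x)=f(X(t))\qquad\text{for all }f\in\h .
\]
We abbreviate $r_n=r_n(1)=\exp(-n^2)$ and $X_n=X_n(1)=r_nx_n+\xi_n$, where $\xi_n=\int g_n\,dB$.

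\subsubsection{The initial state and its tail}

Let $A\ge1$ be a constant to be fixed below. Constants $K$ may depend on $A$. Set
\[
h_n=h_n(x_{n+1})=A2^{-n}\sin(2^{n+1}x_{n+1}),\qquad
\varphi_j=\exp\Sigma_j,\qquad \Sigma_j=\sum_{n\le j}\big(\tfrac12h_nx_n-\tfrac14h_n^2\big).
\]
Integrating in $x_1,x_2,\dots$ successively shows that $\|\varphi_j\|=1$. It also shows that under $\varphi_j^2\cdot\gamma$ the variables $\zeta_n=x_n-h_n$ ($n\le j$) and $x_n$ ($n>j$) are independent and standard normal. Hence
\[
\|\varphi_j-\varphi_{j-1}\|^2=2-2\int\exp(-h_j^2/8)\,d\gamma\le A^24^{-j-1}.
\]
So $\varphi_j$ converges to the unit vector $\varphi=\exp\Sigma_\infty$, and $\|\varphi-\varphi_j\|\le A2^{-j}$. We take $\varphi$ as the initial state.

For $n\le j+1$, with the convention $h_0=0$,
\[
\partial_n\Sigma_j=\tfrac12h_n1_{n\le j}+\tfrac12h'_{n-1}\zeta_{n-1},\qquad
\partial_n^2\Sigma_j=\tfrac12\big(h''_{n-1}\zeta_{n-1}-(h'_{n-1})^2\big).
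\]
Here $|h_n|\le A$, $|h_n'|\le2A$ and $|h_n''|\le A2^{n+2}$. Also
\[
N_n\varphi_j=\big(x_n\partial_n\Sigma_j-(\partial_n\Sigma_j)^2-\partial_n^2\Sigma_j\big)\varphi_j .
\]
Thus $\|\partial_n\varphi_j\|\le K$ and $\|N_n\varphi_j\|\le K2^n$. The first bound shows that $\varphi\in\mathcal D(\partial_n)$ for every $n$. The second gives $\|N\varphi_j\|\le K2^j$ for $N=\sum_nN_n$. Choosing $2^j$ comparable to $\sqrt n$, we obtain
\[
\|1_{(n,\infty)}(N)\varphi\|\le A2^{-j}+K2^j/n\le Kn^{-1/2}.
\]
The map $f\mapsto f(X)$ sends the $k$-th chaos of $\gamma$ into the $k$-th joint chaos of $(B,x)$. The degree in $B$ is at most the joint degree. Hence $\nu(n)\le\|1_{(n,\infty)}(N)\varphi\|^2=O(1/n)$.

\subsubsection{A recursion driven by the innovation}

Realize $x_n$ as $2^{n/2}(\beta_{t_n}-\beta_{t_{n+1}})$, with $\beta$ a Brownian motion independent of $B$. Then $X_n=\int_{I_n}(g_n\,dB+2^{n/2}r_n\,d\beta)$, and $X_{n+1}$ is known at the left end of $I_n$. So $\varphi(X)^2$ is the Girsanov density that gives $(B,\beta)$ the adapted drift $h_n(X_{n+1})\,(g_n,2^{n/2}r_n)$ on $I_n$. The total energy of this drift is at most $A^2$.

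Under the resulting measure, $B$ has law $\PP$ and $\E|x_n|\le1+A$. Projecting the drift onto the filtration of $B$ gives
\[
u_t=g_n(t)\,\E\big[h_n(X_{n+1})\mid\F_t^B\big]\qquad\text{for a.e.\ }t\in I_n .
\]
Put $\theta_n=2^n\xi_n$ and $\omega_n=2^n\int g_n\,dW$. The variable $h_n(\xi_{n+1})=A2^{-n}\sin\theta_{n+1}$ is $\F^B_{t_{n+1}}$-measurable. Furthermore
\[
\E|h_n(X_{n+1})-h_n(\xi_{n+1})|\le2A(1+A)r_{n+1},\qquad \int g_n^2dt=1-r_n^2 .
\]
Integrating $dB=dW+u\,dt$ against $2^ng_n$ therefore gives
\[
\theta_n=\omega_n+A\sin\theta_{n+1}+\delta_n,\qquad \E|\delta_n|\le K2^n\exp(-n^2).
\]

We now remove the errors $\delta_n$. Let $\theta^{(k)}_k=\theta_k$, and $\theta_n^{(k)}=\omega_n+A\sin\theta^{(k)}_{n+1}$ for $n<k$. Then $|\theta_n^{(k+1)}-\theta_n^{(k)}|\le A^{k-n}|\delta_k|$, which is a.s.\ summable in $k$. The limits $\theta_n^*$ are $\F^B_{t_n}$-measurable and satisfy
\begin{equation}\label{rec}
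\theta_n^*=\omega_n+A\sin\theta^*_{n+1}.
\end{equation}
The variable $\omega_n$ is independent of $\F^B_{t_{n+1}}$, and it is Gaussian with variance $4^n(1-r_n^2)\ge3$. Modulo $2\pi$, its density relative to the uniform law is at most $1+2\sum_{j\ge1}\exp(-3j^2/2)\le2$.

\subsubsection{The record is not a function of the innovation}

There is an absolute constant $b_0\ge1$ such that
\begin{equation}\label{negmom}
\frac1{2\pi}\int_0^{2\pi}|\sin(b\cos s)|^{-1/4}ds\le b_0\,(1+b^{-1/4})\qquad\text{for all }b>0 .
\end{equation}
To see this, substitute $y=\cos s$ and apply H\"older's inequality with exponents $3$ and $3/2$. The function $(1-y^2)^{-3/4}$ is integrable on $(0,1)$, and $\int_0^1|\sin by|^{-3/4}dy\le K(1+b^{-3/4})$. We fix $A=(4b_0)^4$.

For $k\ge2$, let $\theta'_k$ be a copy of $\theta_k^*$ independent of $B$. Define $\theta'_n$ for $n<k$ by the recursion \eqref{rec}, with the same $\omega_n$. Put
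\[
R_n=\Big|\sin\frac{\theta_n^*-\theta_n'}2\Big|,\qquad M_n=\E R_n^{-1/4}.
\]
For $n<k$,
\[
R_n=\Big|\sin\Big(AR_{n+1}\cos\frac{\theta_{n+1}^*+\theta'_{n+1}}2\Big)\Big| .
\]

The variables $\theta_k^*$ and $\theta_k'$ are independent, and modulo $2\pi$ they have densities at most $2$. The map $(s,s')\mapsto(s+s',s-s')$ preserves the uniform law on the two-dimensional torus. So \eqref{negmom} gives
\[
M_{k-1}\le4b_0\Big(1+\frac1{2\pi}\int_0^{2\pi}|A\sin s'|^{-1/4}ds'\Big),
\]
a finite bound that does not depend on $k$.

For $n\le k-2$, the argument of the cosine is $\omega_{n+1}$ plus a function of $(\theta^*_{n+2},\theta'_{n+2})$. The variable $R_{n+1}$ is also a function of this pair, and the pair is independent of $\omega_{n+1}$. Hence \eqref{negmom} gives
\[
M_n\le2b_0\big(1+A^{-1/4}M_{n+1}\big)=2b_0+\tfrac12M_{n+1}.
\]
Thus $M_1$ is bounded uniformly in $k$.

Suppose that $B$ is a function of $W$. Then so is $Y=\exp(\mathrm i\theta_1^*)$. Let $\mathfrak G_k$ be the $\sigma$-algebra generated by the increments of $W$ after $t_k$. These $\sigma$-algebras increase to $\sigma(W)$. Given $\mathfrak G_k$, the variables $\theta_1^*$ and $\theta_1'$ are independent and have the same law. Therefore
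\[
4\,\E R_1^2=\E\big|Y-\exp(\mathrm i\theta_1')\big|^2=2\,\E\big|Y-\E[Y\mid\mathfrak G_k]\big|^2\longrightarrow0\qquad\text{as }k\to\infty .
\]
This contradicts the uniform bound on $\E R_1^{-1/4}$. So $B$ is not a function of $W$.

It remains to consider $\rho$. For $t\in I_n$ and a polynomial $f$ we have
\[
L(t)\Phi_tf=g_n(t)\Phi_t\partial_nf,\qquad d\|\Phi_tf\|^2=2\Re\langle\Phi_tf,L(t)\Phi_tf\rangle\,dB .
\]
Polynomials form a core of $\partial_n$. By the isometry of $\Phi_t$ and Doob's maximal inequality, both identities extend to $f=\varphi\in\mathcal D(\partial_n)$. Hence $u_t=2\Re\Tr(L(t)\rho_t)$ a.e. If $\rho$ were a function of $W$, then so would be $B=W+\int u\,dt$. \qed

\section{Conclusions}

In the class of Definition \ref{def:sol}, the diffusive Belavkin equation needs no more than the GKSL equation does. Pathwise uniqueness follows from formal conservation of probability, and strong existence is equivalent to solvability of the mean equation. For arbitrary initial states, the innovation determines the filter when the number of emitted quanta has tail $o(1/n)$, and this cannot be relaxed to $O(1/n)$.

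For states outside the regular class, our results concern the filter \eqref{filter}. We do not claim uniqueness for weaker formulations of \eqref{SME}. The counterexample has time-dependent coefficients, and counting measurements are not treated.

\begin{thebibliography}{99}
\bibitem{AM} Allinger D F and Mitter S K 1981 New results on the innovations problem for non-linear filtering \emph{Stochastics} \textbf{4} 339--48
\bibitem{BG} Barchielli A and Gregoratti M 2009 \emph{Quantum Trajectories and Measurements in Continuous Time} (Lecture Notes in Physics 782) (Berlin: Springer)
\bibitem{BS} Baxendale P H and Stroock D W 1988 Large deviations and stochastic flows of diffeomorphisms \emph{Probab. Theory Related Fields} \textbf{80} 169--215
\bibitem{Bel} Belavkin V P 1992 Quantum stochastic calculus and quantum nonlinear filtering \emph{J. Multivariate Anal.} \textbf{42} 171--201
\bibitem{CDL} Crippa G and De Lellis C 2008 Estimates and regularity results for the DiPerna--Lions flow \emph{J. Reine Angew. Math.} \textbf{616} 15--46
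\bibitem{FM} Fagnola F and Mora C M 2013 Stochastic Schr\"odinger equations and applications to Ehrenfest-type theorems \emph{ALEA} \textbf{10} 191--223 (arXiv:1207.2939)
\bibitem{Fig} Figalli A 2008 Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients \emph{J. Funct. Anal.} \textbf{254} 109--53
\bibitem{Fol} F\"ollmer H 1986 Time reversal on Wiener space \emph{Lecture Notes in Mathematics} \textbf{1158} 119--29
\bibitem{GG} Gatarek D and Gisin N 1991 Continuous quantum jumps and infinite-dimensional stochastic equations \emph{J. Math. Phys.} \textbf{32} 2152--7
\bibitem{Her} H\'erouard T 2026 Global energy solutions for normalized linear stochastic Schr\"odinger equations, arXiv:2609.39244
\bibitem{HL} Heunis A J and Lucic V M 2008 On the innovations conjecture of nonlinear filtering with dependent data \emph{Electron. J. Probab.} \textbf{13} 2190--216
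\bibitem{Kol} Kolokoltsov V N 2025 On the mathematical theory of quantum stochastic filtering equations for mixed states, arXiv:2505.14605
\bibitem{Kol2} Kolokoltsov V N 2026 Quantum filtering and propagation of chaos for open quantum systems, with applications to quantum feedback control and quantum mean-field games, arXiv:2607.08507
\bibitem{KR} Krylov N V and Rozovskii B L 1981 Stochastic evolution equations \emph{J. Soviet Math.} \textbf{16} 1233--77
\bibitem{Kur} Kurtz T G 2014 Weak and strong solutions of general stochastic models \emph{Electron. Commun. Probab.} \textbf{19} no.~58
\bibitem{Mora} Mora C M 2025 System of stochastic interacting wave functions that model quantum measurements, arXiv preprint (March 2025)
\bibitem{MR} Mora C M and Rebolledo R 2008 Basic properties of nonlinear stochastic Schr\"odinger equations driven by Brownian motions \emph{Ann. Appl. Probab.} \textbf{18} 591--619
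\bibitem{PS} Powers R T and St\o rmer E 1970 Free states of the canonical anticommutation relations \emph{Commun. Math. Phys.} \textbf{16} 1--33
\bibitem{Tre} Trevisan D 2016 Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients \emph{Electron. J. Probab.} \textbf{21} no.~22
\bibitem{Tsi} Tsirelson B S 1975 An example of a stochastic differential equation having no strong solution \emph{Theory Probab. Appl.} \textbf{20} 416--8
\bibitem{Ust} \"Ust\"unel A S 2009 Entropy, invertibility and variational calculus of the adapted shifts on Wiener space, arXiv:0903.3891
\bibitem{YW} Yamada T and Watanabe S 1971 On the uniqueness of solutions of stochastic differential equations \emph{J. Math. Kyoto Univ.} \textbf{11} 155--67
\end{thebibliography}

\end{document}
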